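\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Cbar}{\overline{C}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\DeclareMathOperator{\Rej}{Rej}
\DeclareMathOperator{\Vac}{Vac}

\begin{document}

\title[Generalized Sequential Choice Rules and Monotone Maps]{Generalized Sequential Choice Rules as Compositions of Monotone Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Ayg\"un and Turhan's theorem on institutions whose divisions choose in turn and pass on vacant positions. The theorem states that every \textit{generalized sequential} (GSq) choice rule has a completion satisfying the substitutes property, size monotonicity, and irrelevance of rejected contracts. Each division acts as an order-preserving map on the remaining contracts and the list of vacancies, and therefore so does the institution. One coordinate of this statement is the substitutes property, and the other yields size monotonicity. The proof has no case analysis and relies on no outside result. I also derive directly the corollary that characterizes the cumulative offer mechanism (COM) by stability and strategy-proofness.
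\end{abstract}

\maketitle

\section{Introduction}

Schools, hospitals, and public employers often split their positions among divisions, each with its own way of selecting applicants. The divisions choose one after another, and positions that one cannot fill may be handed to those that follow. For example, a high school may first fill the seats reserved for a middle school and then add any empty ones to its open seats. A new applicant for a reserved seat then affects the open seats in one of two ways. She may push a rival into the competition for them, or she may take a seat that would have become open.

\citet{AT23} model such institutions by generalized sequential (GSq) choice rules, a family that covers reservation policies in India and high school admissions in China. A GSq rule need not treat contracts as substitutes. Their main result, Theorem 1, is that it nevertheless has a substitutable and size monotonic completion. It follows that exactly one mechanism is stable and strategy-proof, namely the cumulative offer mechanism (COM).

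Their proof consists of four inductions, one for each assertion of the theorem. By far the longest concerns the substitutes property. It adds one contract and follows the disturbance through the divisions, showing by nested cases that it never amounts to more than one extra contract or one lost position.

The two effects of a new applicant do not have to be told apart, and their size does not have to be bounded, because both push in the same direction. To see this, describe a division by what it leaves behind: rejected contracts and vacant positions. The assumptions on a division are then exactly the four entries of the following table.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
 & More contracts offered & Lower capacity\\
\midrule
More rejections & substitutes property & quota monotonicity, first part\\
Fewer vacancies & size monotonicity & quota monotonicity, second part\\
\bottomrule
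\end{tabular}
\end{center}

\noindent More rejections and fewer vacancies mean, in turn, more contracts and lower capacity for the next division. So each step of the procedure preserves a single order, and the steps compose. For the completion, the contracts left after the last step are those the institution rejects, which gives the substitutes property. The vacancies determine how many contracts it chooses, which gives size monotonicity.

\subsection{Literature Review}

The closest work is \citet{AT23} itself. The theorem and the completion are theirs, and my check that it is a completion condenses theirs. The comparison of remaining contracts and vacancies across two nested offer sets also appears there, as a step toward size monotonicity after the substitutes property has been proved. What I add is that this comparison is a composition of monotone maps and already contains the substitutes property. This removes the case analysis entirely, and the separate induction for irrelevance of rejected contracts is dropped as well. I also correct a sign in their final count (Section \ref{sec:block}).

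The conditions on transfers go back to \citet{W13}, who works without contracts. \citet{AT20} treat contracts when divisions are responsive, extending the slot-specific priorities of \citet{KS16}. A second route to the properties of the COM, due to \citet{HKW17} and adapted to generalized sequential rules by \citet{AT26}, uses a double induction over offers and divisions. It concerns only observable sequences of offers, whereas Theorem \ref{thm} concerns all sets of contracts.

With fixed capacities, it is well known that choosing in sequence preserves path independence; see \citet{CY17}, \citet{HoM22}, and \citet[Proposition 1]{D24}. The argument here can be read as the fixed-capacity argument with vacancies as an additional coordinate. Treating substitutability as monotonicity of rejections, and ordering two coordinates in opposite directions, are devices familiar from \citet{F03}, \citet{HM05}, and \citet{O08}.

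Completions were introduced by \citet{HK19}. Ayg\"un and Turhan pass from Theorem \ref{thm} to the COM by citing that paper and \citet{HKW21}. I prove this step too, so that nothing is left to citation. The ideas in it are not new: stability and strategy-proofness follow \citet{HM05} and \citet{HK19}, order independence follows \citet{HiK14}, and uniqueness follows \citet{HiK17}.

Sections \ref{sec:model} and \ref{sec:gsq} set out the model and the GSq family. Section \ref{sec:main} states the results, Section \ref{sec:examples} gives two examples, and Section \ref{sec:concl} concludes. The proofs are in the appendix.

\section{Preliminaries}\label{sec:model}

Let $I$, $S$, and $X$ be finite sets of \textit{individuals}, \textit{institutions}, and \textit{contracts}. Every contract names one individual and one institution. For $Y\subseteq X$, let $Y_i$ and $Y_s$ be the sets of contracts in $Y$ that name $i$ and $s$. Call $Y$ \textbf{feasible} if $|Y_i|\leq 1$ for all $i$. In that case $Y_i$ is identified with $i$'s contract, or with her outside option $\emptyset$ if she has none.

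Individual $i$ ranks $X_i\cup\{\emptyset\}$ by a strict order $P_i$, and the contracts above $\emptyset$ are \textit{acceptable}. A \textit{choice rule} is a map $F:2^X\to 2^X$ with $F(Y)\subseteq Y$. Institution $s$ has a choice rule $C_s$ with $C_s(Y)\subseteq Y_s$. A feasible set $W$ is \textbf{stable} if
\begin{enumerate}
\item[(i)] every contract in $W$ is acceptable to its individual,
\item[(ii)] $C_s(W)=W_s$ for all $s$, and
\item[(iii)] no nonempty feasible $Z\subseteq X\setminus W$ has $Z_s\subseteq C_s(W\cup Z)$ for all $s$ and $Z_i\mathrel{P_i}W_i$ for all $i$ named in $Z$.
\end{enumerate}

A \textit{mechanism} $\psi$ assigns a feasible set $\psi(P)$ to each preference profile $P$; write $\psi_i(P)$ for what $i$ receives. It is \textbf{stable} if $\psi(P)$ is always stable at $P$. It is \textbf{strategy-proof} if $\psi_i(P_i',P_{-i})\mathrel{P_i}\psi_i(P)$ holds for no $P$, $i$, and $P_i'$.

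\section{Generalized Sequential Choice Rules}\label{sec:gsq}

The definitions in this section are those of \citet{AT23}. Fix an institution $s$ with divisions $1,\dots,K$. From a \textit{pool} $Y\subseteq X$ and with capacity $a\in\Zp$, division $k$ selects a feasible set $C^k(Y;a)\subseteq Y_s$ of at most $a$ contracts. Its capacity is set by a function $q^k:\Zp^{k-1}\to\Zp$ of the list $r_{<k}=(r_1,\dots,r_{k-1})$ of earlier vacancies. The list $r_{<1}$ is empty, so $q^1$ is a constant.

Given $Y\subseteq X$, put $Y^1=Y$ and proceed as follows.

\medskip
\noindent\textbf{Step $k$} ($1\leq k\leq K$). Division $k$ selects $W^k$ and leaves $r_k$ vacancies, where
\[
W^k=C^k\bigl(Y^k;q^k(r_{<k})\bigr),\qquad r_k=q^k(r_{<k})-|W^k|.
\]
The next pool $Y^{k+1}$ is $Y^k$ without all contracts of the individuals named in $W^k$.

\medskip
\noindent The \textbf{aggregate choice rule} is $C_s(Y)=W^1\cup\dots\cup W^K$.

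\subsection*{Transfer Policy}

The sequence $(q^1,\dots,q^K)$ is the \textit{transfer policy}, and $\sum_k q^k(0,\dots,0)$ is the total capacity of $s$. Lists are compared coordinate by coordinate.

\begin{definition}
The transfer policy is \textbf{monotonic} if, whenever $2\leq j\leq K$ and $r\geq r'$ in $\Zp^{j-1}$,
\begin{gather}
q^j(r)\geq q^j(r'),\label{T1}\\
\sum_{k=2}^{j}\bigl[q^k(r_{<k})-q^k(r'_{<k})\bigr]\leq\sum_{k=1}^{j-1}(r_k-r'_k).\label{T2}
\end{gather}
\end{definition}

\subsection*{Conditions on Divisions' Choice Rules}

A choice rule $F$ satisfies
\begin{itemize}
\item the \textit{substitutes property} if $Y\subseteq Z$ implies $Y\setminus F(Y)\subseteq Z\setminus F(Z)$, or equivalently $F(Z)\cap Y\subseteq F(Y)$;
\item \textit{size monotonicity} if $Y\subseteq Z$ implies $|F(Y)|\leq|F(Z)|$;
\item \textit{irrelevance of rejected contracts} (IRC) if $F(Z)\subseteq Y\subseteq Z$ implies $F(Y)=F(Z)$.
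\end{itemize}
Since $X$ is finite, these are equivalent to the usual versions in which $Y$ and $Z$ differ by one contract.

\begin{definition}
The rule $C^k$ satisfies \textbf{quota monotonicity} if, for all $Y\subseteq X$ and $a\geq b$,
\begin{gather}
C^k(Y;b)\subseteq C^k(Y;a),\label{Q1}\\
|C^k(Y;a)|-|C^k(Y;b)|\leq a-b.\label{Q2}
\end{gather}
\end{definition}

\begin{definition}
The rule $C_s$ is a \textbf{GSq rule} if its transfer policy is monotonic, every $C^k$ is quota monotonic, and every $C^k(\cdot\,;a)$ satisfies the substitutes property and size monotonicity.
\end{definition}

\section{Stable and Strategy-Proof Mechanisms}\label{sec:main}

\begin{definition}[\citealp{HK19}]
A choice rule $F$ is a \textbf{completion} of $C_s$ if $F(Y)=C_s(Y)$ whenever $F(Y)$ is feasible.
\end{definition}

Define $\Cbar_s$ by the procedure of Section \ref{sec:gsq} with one change: the next pool is
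\[
Y^{k+1}=Y^k\setminus W^k.
\]
Thus the other contracts of a selected individual stay in the pool.

\begin{theorem}[\citealp{AT23}]\label{thm}
For every GSq rule $C_s$, the rule $\Cbar_s$ satisfies the substitutes property, size monotonicity, and IRC, and it is a completion of $C_s$.
\end{theorem}

The \textit{cumulative offer process} builds a set $A$ of offers, starting from $A=\emptyset$. Write $C(A)=\bigcup_s C_s(A)$. An individual \textit{can offer} if she has no contract in $C(A)$ and has an acceptable contract outside $A$. As long as someone can offer, one such individual adds to $A$ her best contract outside $A$. The COM, denoted $\Phi$, returns $C(A)$ for the final set $A$. The appendix shows that for GSq rules the order of moves is immaterial.

\begin{corollary}[\citealp{AT23}]\label{cor}
If every institution has a GSq rule, then a mechanism is stable and strategy-proof if and only if it is the COM.
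\end{corollary}

\section{Two Reserve Policies}\label{sec:examples}

The examples in this section are not used in the proofs. In both, a reserve division chooses first and an open division second. Each takes its highest-ranked eligible contracts up to its capacity.

\subsection{Releasing Positions One for One}

Let $q^1=1$ and $q^2(r_1)=1+r_1$. One individual has a reserve contract $x$ and an open contract $x'$. Another has a reserve contract $y$, ranked above $x$. This is a GSq rule, and
\[
C_s(\{x,x'\})=\{x\},\qquad C_s(\{x,x',y\})=\{x',y\},
\]
so $C_s$ violates the substitutes property. The cause is the deletion of $x'$ when $x$ is selected. The completion omits this deletion and has $\Cbar_s(\{x,x'\})=\{x,x'\}$.

\subsection{Releasing Positions as a Block}\label{sec:block}

Now two reserved positions are released only if both are vacant: $q^1=2$, and $q^2(r_1)$ equals $2$ if $r_1\geq2$ and $0$ otherwise. Three different individuals have a reserve contract $x$ and open contracts $y$ and $z$. Every assumption except \eqref{T2} holds, and
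\[
\Cbar_s(\{y,z\})=\{y,z\},\qquad \Cbar_s(\{x,y,z\})=\{x\}.
\]
Hence any proof of size monotonicity must use \eqref{T2}.\footnote{The count that ends the proof in \citet{AT23} does not use it. In their expression for $|Z_j|$, the difference $q_s^j(r_1,\dots,r_{j-1})-q_s^j(\tilde r_1,\dots,\tilde r_{j-1})$ is added where it should be subtracted. Display \eqref{count} below is the corrected count, and the theorem is unaffected.} Here one new contract costs the open division two positions, so an argument that tracks a disturbance of one unit does not apply. The proof of the substitutes property below still does, because it never uses \eqref{T2}.

\section{Conclusion}\label{sec:concl}

The conditions on divisions, together with \eqref{T1}, make each step of the completed procedure monotone in the remaining contracts and the vacancies. They suffice for a substitutable completion. Condition \eqref{T2} enters once, to turn fewer vacancies into more chosen contracts.

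\section{Appendix}

\subsection*{Proof of Theorem \ref{thm}}

I begin with a standard fact.

\begin{lemma}[\citealp{AS13}]\label{lem}
A choice rule $F$ that satisfies the substitutes property and size monotonicity satisfies IRC.
\end{lemma}

\begin{proof}
If $F(Z)\subseteq Y\subseteq Z$, the first property gives $F(Z)\subseteq F(Y)$ and the second gives $|F(Y)|\leq|F(Z)|$. So the two sets are equal.
\end{proof}

\subsubsection*{Substitutes Property}
Put $\Rej^k(Y;a)=Y\setminus C^k(Y;a)$ and $\Vac^k(Y;a)=a-|C^k(Y;a)|$. If $Y\subseteq Z$ and $a\geq b$, then
\begin{equation}\label{step}
\begin{gathered}
\Rej^k(Y;a)\subseteq\Rej^k(Y;b)\subseteq\Rej^k(Z;b),\\
\Vac^k(Y;a)\geq\Vac^k(Y;b)\geq\Vac^k(Z;b).
\end{gathered}
\end{equation}
The two comparisons on the left are \eqref{Q1} and \eqref{Q2}. The two on the right are the substitutes property and size monotonicity of $C^k(\cdot\,;b)$.

Order pairs of a pool and a vacancy list by $(Y,r)\preceq(Z,r')$ if $Y\subseteq Z$ and $r\geq r'$. Step $k$ of $\Cbar_s$ updates the pool and appends one entry to the list $r\in\Zp^{k-1}$:
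\[
T_k(Y,r)=\Bigl(\Rej^k\bigl(Y;q^k(r)\bigr),\ \bigl(r,\Vac^k(Y;q^k(r))\bigr)\Bigr).
\]
By \eqref{T1}, $r\geq r'$ implies $q^k(r)\geq q^k(r')$, so by \eqref{step} each $T_k$ preserves $\preceq$. Hence so does $T_K\circ\dots\circ T_1$. This map sends $Y$, paired with the empty list, to $\bigl(Y\setminus\Cbar_s(Y),\,r(Y)\bigr)$, where $r(Y)$ lists all $K$ vacancies. Therefore
\begin{equation}\label{key}
Y\subseteq Z\quad\Longrightarrow\quad Y\setminus\Cbar_s(Y)\subseteq Z\setminus\Cbar_s(Z)\quad\text{and}\quad r(Y)\geq r(Z).
\end{equation}
The first conclusion is the substitutes property.

\subsubsection*{Size Monotonicity and IRC}
Let $Y\subseteq Z$, $r=r(Y)$, and $r'=r(Z)$, so that $r\geq r'$ by \eqref{key}. The divisions select disjoint sets, each of size equal to capacity minus vacancies. Thus
\begin{equation}\label{count}
|\Cbar_s(Y)|-|\Cbar_s(Z)|=\sum_{k=2}^{K}\bigl[q^k(r_{<k})-q^k(r'_{<k})\bigr]-\sum_{k=1}^{K}(r_k-r'_k)\leq r'_K-r_K\leq0,
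\end{equation}
where the first inequality is \eqref{T2} with $j=K$ (and is trivial if $K=1$). Lemma \ref{lem} now gives IRC.

\subsubsection*{Completion}
Suppose that $\Cbar_s(Y)$, the disjoint union of the selections $W^1,\dots,W^K$, is feasible. Assume inductively that the divisions before $k$ also select $W^1,\dots,W^{k-1}$ in the computation of $C_s(Y)$. Then division $k$ has the same capacity in both computations. Its pool under $C_s$ is its pool under $\Cbar_s$ without the contracts of individuals named in $W^1\cup\dots\cup W^{k-1}$. By feasibility, none of those contracts is in $W^k$. By Lemma \ref{lem} the division satisfies IRC, so it again selects $W^k$. Hence $C_s(Y)=\Cbar_s(Y)$, and the theorem is proved. \qed

\subsection*{Proof of Corollary \ref{cor}}

Let $D(A)=\bigcup_s\Cbar_s(A)$, a disjoint union. By Theorem \ref{thm}, $D$ satisfies the substitutes property, size monotonicity, and IRC, and $D(A)=C(A)$ whenever $D(A)$ is feasible.

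The set $D(A)$ stays feasible throughout the cumulative offer process. Indeed, if it is feasible when $i$ offers $x$, then $i$ has no contract in $D(A)=C(A)$, and $D(A\cup\{x\})\subseteq D(A)\cup\{x\}$ by the substitutes property. So the process may be run with $D$ in place of $C$.

\subsubsection*{Order Independence}
Call $B\subseteq X$ \textit{closed for $i$} if, for each acceptable $y\in X_i\setminus B$, she has a contract in $D(B)$ that she prefers to $y$. Call $B$ \textit{closed} if it is closed for everyone. Offers are made in order of preference, so the current set of offers is closed for anyone who cannot offer. In particular, the final set is closed.

The process never leaves a closed set $B$. Otherwise, at some moment $A\subseteq B$ and some $i$ offers $y\notin B$. She prefers some $x\in D(B)$ to $y$, so she has already offered $x$. The substitutes property gives $x\in D(A)$, so she cannot offer, a contradiction. Every run at $P$ therefore ends at the smallest closed set, denoted $A(P)$, and $\Phi(P)=D(A(P))$.

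\subsubsection*{Stability}
The set $W=\Phi(P)$ is feasible and satisfies (i). Let $Z$ be any set of contracts, possibly empty, that their individuals prefer to their assignments in $W$. Since $A(P)$ is closed, $Z\subseteq A(P)$. By IRC, $D(W\cup Z)=W$, and so $C(W\cup Z)=W$. This gives (ii) and (iii).

\subsubsection*{Strategy-Proofness}
For $x\in X_i$, let $P^x$ be a profile obtained from $P$ by making $x$ the only contract acceptable to $i$. A set is closed at $P^x$ exactly when it contains $x$ and is closed for everyone else.

Suppose that $x=\Phi_i(P_i',P_{-i})$ and $x\mathrel{P_i}\Phi_i(P)$. By (i), $x$ is a contract. Put $E=A(P^x)$. The set $A(P_i',P_{-i})$ is closed at $P^x$, so it contains $E$. Since $x\in E$, the substitutes property gives $x\in D(E)$.

Next run the process at $P$, letting $i$ offer only when nobody else can. Let $B$ be the set of offers just before she offers $\Phi_i(P)$, or the final set if $\Phi_i(P)=\emptyset$. Then $x\in B$, individual $i$ has no contract in $D(B)$, and nobody else can offer. So $B$ is closed at $P^x$, and $E\subseteq B$.

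Anyone with a contract $y\in D(B)$ also has a contract in $D(E)$. This follows from the substitutes property if $y\in E$, and from closedness of $E$ if $y\notin E$. The set $D(B)$ is feasible and does not name $i$, while $D(E)$ does. Hence $|D(E)|>|D(B)|$, contrary to size monotonicity.

\subsubsection*{Uniqueness}
Suppose two stable and strategy-proof mechanisms $\psi$ and $\psi'$ differ. Among the profiles at which they differ, take $P$ with the fewest acceptable contracts in total. Put $W=\psi(P)$, $W'=\psi'(P)$, and $U=W\cup W'$.

The set $U$ is feasible. If not, some $i$ has distinct acceptable contracts $x\in W$ and $x'\in W'$, say with $x\mathrel{P_i}x'$. Strategy-proofness gives $\psi_i(P^x)=x$ and $\psi'_i(P^x)\neq x$, although $P^x$ has fewer acceptable contracts than $P$.

It follows that $C=D$ on subsets of $U$. Let $Z=D(U)\setminus W$. By IRC, $C(W\cup Z)=D(U)\supseteq Z$. The contracts in $Z\subseteq W'$ are acceptable, and their individuals are unassigned in $W$ because $U$ is feasible. Stability of $W$ therefore forces $Z=\emptyset$, and so $D(U)=C(W)=W$. By symmetry $D(U)=W'$, which contradicts $W\neq W'$. \qed

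\end{document}
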